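# Optimal approximation of multivariate functions by single-qubit native quantum neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Single-qubit quantum neural networks (QNNs) with fixed encoding gates are universal approximators, but the depth they need for multivariate functions has not been determined. We determine it up to constant factors for Hölder and analytic classes. First, we prove that for $d\ge2$ every $s$-Hölder function of $d$ variables with range inside $(-1,1)$ is uniformly approximated to error $\varepsilon$ with $O(\varepsilon^{-d/s}/\log(1/\varepsilon))$ layers. This is fewer parameters, by a logarithmic factor, than any linear approximation scheme needs. For analytic functions, $O(\log^d(1/\varepsilon))$ layers suffice. Second, both bounds match the entropy lower bounds for circuits on any number of qubits, so extra qubits save at most a constant factor in the worst-case gate count. Third, we show that the range condition cannot be dropped in general. For $d\ge3$, the function $\frac1d\sum_i\cos x_i$ is at distance at least $1/(100dL^2)$ from the output of every $L$-layer single-qubit QNN.

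## 1 Introduction

Quantum neural networks are among the main models of quantum machine learning. In the data re-uploading design [1], gates that encode the input alternate with trainable gates, and the output is a trigonometric polynomial of the input [2]. Designing such a model requires knowing which functions it can approximate and how many gates a given accuracy costs.

The smallest model has one qubit and no classical pre-processing of the input. Yu, Yao, Li and Wang [3] called it the single-qubit *native* QNN and proved that it is universal for univariate functions. They also observed that its parameters are too few to match the multivariate Fourier coefficients it generates, and suggested that universality might fail in higher dimension. Pérez-Salinas et al. [4] later established multivariate universality by simulating circuits with trainable frequencies. Liu and Pira [5] reduced the cost of this simulation to polylogarithmic in the inverse error. Their bound depends on the size and the frequencies of the simulated circuit, so it does not by itself give a rate for a smoothness class.

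Multivariate rates have been obtained by adding qubits [6, 7, 8], and recent forms of multivariate quantum signal processing also use ancillary registers [9, 10]. The sharpest statement we know of is reported in Ref. [11]. For fixed-encoding circuits of unrestricted width with polynomially many gates, it determines the optimal number of parameters for smoothness $s$ as $\varepsilon^{-d/s}$ up to a factor $\log(1/\varepsilon)$. Two questions remain: what is the exact order, and how much is lost by using only one qubit?

In this paper we answer both questions for the gate count. First, we construct single-qubit native QNNs of the sizes in Table 1. The logarithmic saving in the first row comes from a circuit that stores an $n$-entry table of phases, to constant precision, in $O(n/\log n)$ layers. Second, we check by the standard entropy argument that no circuit does better on any number of qubits. Third, we prove a limitation that is specific to one qubit and concerns targets that attain the value $1$.

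| Targets on the $d$-torus | Layers on one qubit | Gates on any number of qubits |
|---|---|---|
| $s$-Hölder, $d\ge2$, range inside $(-1,1)$ | $\Theta(\varepsilon^{-d/s}/\log(1/\varepsilon))$ | same order |
| analytic, range inside $(-1,1)$ | $\Theta(\log^d(1/\varepsilon))$ | same order |
| $\frac1d\sum_i\cos x_i$, $d\ge3$ | $\Omega(\varepsilon^{-1/2})$ | $O(1)$, exactly |

**Table 1.** Cost of uniform error $\varepsilon$ at fixed $d$. The first two rows are worst cases over the classes defined in Section 2.1.

Section 2 defines the model. Section 3 gives the constructions, and Section 4 gives the lower bounds. Complete proofs are in the appendices.

## 2 Preliminaries

### 2.1 Notation and function classes

We write $X,Y,Z$ for the Pauli matrices, $R_Z(y)=e^{-iyZ/2}$ for the encoding gate, and $\|\cdot\|$ for the operator norm. Two matrix functions are *$\eta$-close* if they differ by at most $\eta$ in this norm at every input. The symbol $\log$ denotes the base-2 logarithm.

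Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\Gamma_n\subset\mathbb T$ be the $n$ multiples of $2\pi/n$. On $\mathbb T$, $|y|$ is the distance to $0$, and on $\mathbb T^d$ we put $|x|_1=\sum_i|x_i|$. The *degree* of a trigonometric polynomial is its largest degree in any one variable. All $L^p$ norms use the normalized measure.

For $s=r+\alpha$ with an integer $r\ge0$ and $0<\alpha\le1$, the norm $\|f\|_{C^s}$ bounds the derivatives of order at most $r$ and the $\alpha$-Hölder constants of those of order $r$. For scalar or matrix functions on $\mathbb T^d$, put
$$\|F\|_\rho=\sum_{k\in\mathbb Z^d}\|\hat F(k)\|\,e^{\rho|k|_\infty}.$$
For $s,B,\rho>0$ and $0<\gamma<1$, our targets are the real functions in
$$\mathcal F^s=\{f:\|f\|_{C^s}\le B,\ \|f\|_\infty\le1-\gamma\},\qquad \mathcal A^\rho=\{f:\|f\|_\rho\le\tfrac12\}.$$

Constants may depend on $d,s,B,\gamma,\rho$ and on the parameters $A,\beta$ below, and on nothing else. Accuracies $\varepsilon,\eta$ lie in $(0,\frac12]$.

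### 2.2 Data re-uploading quantum neural networks

Following Ref. [3], a single-qubit native QNN with $L$ layers, or *QNN* for short, and its output are
$$U(x)=V_0\prod_{j=1}^L R_Z(x_{i_j})V_j,\qquad f_U(x)=\langle0|U(x)^\dagger Z\,U(x)|0\rangle .$$
Here the $V_j\in SU(2)$ are trainable and $i_j\in\{1,\dots,d\}$. The output is $2\pi$-periodic in each variable. So is $U$ itself when every variable is uploaded an even number of times, which holds in all our constructions. We use four facts.

**(F1)** Layer counts add under products. Conjugating by a constant gate, translating $x$, and taking the inverse do not change the count. For the inverse, note that $R_Z(y)^\dagger=(iX)R_Z(y)(iX)^\dagger$. In particular, $e^{ih(x)X}$ and $e^{ih(x)Z}$ have the same cost.

**(F2)** For unitaries, $\|\prod_jA_j-\prod_jB_j\|\le\sum_j\|A_j-B_j\|$. Hence a QNN that uploads $x_i$ exactly $L_i$ times is $(L_i/2)$-Lipschitz in $x_i$.

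**(F3)** We have $|f_U-f_V|\le2\|U-V\|$, and the output of $e^{ihX}$ is $\cos2h$.

**(F4)** Let $P$ be a univariate complex trigonometric polynomial of degree at most $n$ with $|P|\le1$. Then some $2n$-layer QNN equals $\begin{pmatrix}P&-Q\\Q^*&P^*\end{pmatrix}$, where $|P|^2+|Q|^2=1$. This is Lemma 3 of Ref. [3] combined with the Fejér–Riesz theorem.

## 3 Expressivity of single-qubit QNNs

By (F3), it suffices to implement the rotation $e^{ih(x)Z}$ for $h=\frac12\arccos f$. Rotations about a common axis add their angles, so we can build $h$ one summand at a time. We begin with two routine consequences of (F4).

**Lemma 1.**

(a) *Let $F$ be holomorphic on $|z|<2$ and real on $[-1,1]$, with $|F|\le A$ on $|z|\le3/2$. Let $p$ be a real univariate trigonometric polynomial of degree at most $n$ with $|p|\le1$. Then a QNN with $O(n\log(1/\eta))$ layers is $\eta$-close to $e^{iF(p(y))Z}$.*

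(b) *For every $\theta:\Gamma_n\to\mathbb R$, some $2n$-layer QNN satisfies $U(t)=e^{i\theta(t)Z}$ for all $t\in\Gamma_n$.*

To couple different variables, we substitute one circuit for the encoding gate of another. This device is used in modular quantum signal processing [12], which also provides ancilla-free multiplication.

**Lemma 2.** *Let $p_1,\dots,p_d$ be real univariate trigonometric polynomials of degree at most $n$ with $|p_i|\le1$, and let $|a|\le A$. Then a QNN with $O(n\log^2(1/\eta))$ layers is $\eta$-close to $e^{ia\,p_1(x_1)\cdots p_d(x_d)Z}$.*

A sampling formula writes any polynomial of degree at most $M/4$ as a sum of $M^{d-1}$ such products. This gives a first multivariate bound.

**Proposition 3.** *Let $M$ be a positive multiple of $4$, and let $g$ be a real trigonometric polynomial on $\mathbb T^d$ of degree at most $M/4$ with $|g|\le A$. Then a QNN with $O(M^d\log^2(M/\eta))$ layers is $\eta$-close to $e^{igZ}$.*

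Proposition 3 already gives the optimal exponent for Hölder functions, but it is too costly by a factor $\log^3(1/\varepsilon)$. To do better, we use the fact that angles matter only modulo $2\pi$. Subset sums of $m$ real numbers can then approximate about $m\log m$ prescribed angles at once.

**Lemma 4.** *Let $\nu,q\ge1$ be integers and $m=2^\nu$. There is a $0/1$ matrix $S$ with $m$ columns and $K\ge m\nu/(2q)$ rows with the following property. For every $\theta\in\mathbb R^K$ there is $p\in\mathbb R^m$ such that every entry of $Sp-\theta$ is within $2\pi\,2^{-q}$ of $2\pi\mathbb Z$.*

The matrix is a transposed version of the coin-weighing matrices of Lindström [13] and Cantor and Mills [14], in a Fourier form like that of Bshouty [15]. We prove the approximation property directly.

We next turn $S$ into a circuit. Univariate circuits in $x_2$ carry the entries of $p$, and much shorter circuits in $x_1$ switch them on or off according to a row of $S$. Each switch is a group commutator, as in Barrington's theorem [16]. A commutator that is switched off equals the identity for every $x_2$, which keeps the circuit stable near the grid.

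**Lemma 5.** *Let $1\le q\le\nu$ be integers and $m=2^\nu$. For every $\theta:\Gamma_{m^3}\times\Gamma_{m^6}\to\mathbb R$ there is a QNN $T$ with at most $24\,qm^9/\nu$ layers such that, for all $t\in\Gamma_{m^3}\times\Gamma_{m^6}$ and all $x\in\mathbb T^2$,*
$$\|T(x)-e^{i\theta(t)Z}\|\le2\pi\,2^{-q}+3m^7|x-t|_1 .$$

The exponents are chosen for a grid with $M=m^8$ points per axis. Since $m^7\ll M$, the table is almost constant on a cell of that grid. Since $m^9/\nu\gg M\nu^2$, selecting those cells with Lemma 2 costs less than the table itself. Covering the fine grid by translated tables gives the following statement.

**Proposition 6.** *Let $d\ge2$ and $\beta>0$. Let $1\le q\le\nu$ be integers and $M=2^{8\nu}$. Let $g$ be a real trigonometric polynomial on $\mathbb T^d$ of degree at most $M/4$ with $|g|\le\delta$, where $0<\delta\le1$. Then a QNN with $O(qM^d/\nu)$ layers approximates $e^{igZ}$ uniformly with error*
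$$O\big(\delta2^{-q}+\delta\nu2^{-\nu}+\delta^2+M^{-\beta}\big).$$

We now split $h$ into frequency scales. The finest scales dominate the cost, but they have small amplitude and need only a few bits of relative precision, so Proposition 6 applies to them. The remaining part has low enough degree for Proposition 3.

**Theorem 7 (Approximation of Hölder functions).** *Let $d\ge2$ and $s>0$.*

(a) *For every real $h$ with $\|h\|_{C^s}\le B$, a QNN with $O(\varepsilon^{-d/s}/\log(1/\varepsilon))$ layers is $\varepsilon$-close to $e^{ihZ}$.*

(b) *For every $f\in\mathcal F^s$, a QNN with $O(\varepsilon^{-d/s}/\log(1/\varepsilon))$ layers satisfies $\|f_U-f\|_\infty\le\varepsilon$.*

The order of the uploads depends only on the class and on $\varepsilon$, so one architecture serves all targets. Part (b) also holds for non-periodic targets on $[0,1]^d$: extend $\frac12\arccos f$ to a periodic function of comparable $C^s$ norm and apply part (a). Targets with the full range $[-1,1]$ are covered if the observable $Z$ is replaced by $2Z$.

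Linear approximation of $\mathcal F^s$ needs dimension of order $\varepsilon^{-d/s}$ [17]. The QNN uses fewer parameters because each angle carries about $\log(1/\varepsilon)$ useful bits. Bit extraction produces a related effect in deep classical networks [18]. The saving requires $d\ge2$. For $d=1$ the output has degree at most $L$, and a multiple of $L^{-s}\cos((L+1)x)$ forces an error of order $L^{-s}$.

Analytic targets need high precision at low degree, which calls for a different circuit. We let the uploads trace a path through the frequency lattice and place one small rotation at each frequency. In one variable this is the nonlinear Fourier series that underlies quantum signal processing [19].

**Lemma 8.** *Let $\rho\ge0$, and let $H$ be a trigonometric polynomial on $\mathbb T^d$ of degree at most $N\ge1$ with traceless anti-Hermitian $2\times2$ values. Suppose $\|H\|_\rho\le1/6$. Then there is a QNN $W$ with $O(N^d)$ layers such that*
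$$\|W-I-H\|_\rho\le36\|H\|_\rho^2,\qquad\|W\|_\rho\le e^{6\|H\|_\rho}.$$

We remove the quadratic error by a Newton iteration in which $\rho$ decreases at each step, as in KAM theory. A Solovay–Kitaev refinement of univariate signal processing circuits appears in Ref. [20].

**Theorem 9 (Approximation of analytic functions).** *Let $d\ge1$. For every $f\in\mathcal A^\rho$, a QNN with $O(\log^d(1/\varepsilon))$ layers satisfies $\|f_U-f\|_\infty\le\varepsilon$. The same holds for every real-analytic $f:\mathbb T^d\to(-1,1)$, with a constant depending on $f$.*

## 4 Limitations of single-qubit QNNs

We first ask whether more qubits improve these rates. A *native circuit of size $G$* starts from $|0\cdots0\rangle$ on any number of qubits and applies at most $G$ gates. Each gate is either a constant unitary on at most two qubits or an encoding gate $R_Z(x_i)$. The output is the expectation of $Z$ on the first qubit. An $L$-layer QNN is a native circuit of size $2L+1$.

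**Theorem 10.** *Let $\varepsilon$ be sufficiently small. If every $f\in\mathcal F^s$ is within $L^1$ distance $\varepsilon$ of the output of a native circuit of size $G$, then $G=\Omega(\varepsilon^{-d/s}/\log(1/\varepsilon))$. The same hypothesis for $\mathcal A^\rho$ implies $G=\Omega(\log^d(1/\varepsilon))$.*

The proof is the standard comparison of covering numbers of circuits [21] with the metric entropy of function classes [17]. Ref. [11] gives a closely related bound through VC dimension. We include the proof to show that our upper bounds are tight. Taking infima over QNNs with at most $L$ layers, Theorems 7, 9 and 10 give, for $d\ge2$ and every $1\le p\le\infty$,
$$\sup_{f\in\mathcal F^s}\inf_U\|f_U-f\|_{L^p}=\Theta\big((L\log L)^{-s/d}\big),\qquad \sup_{f\in\mathcal A^\rho}\inf_U\|f_U-f\|_{L^p}=e^{-\Theta(L^{1/d})}.$$

A single qubit does have a limitation at the ends of the output range. Its output satisfies $1-f_U=2|\langle1|U|0\rangle|^2$, which is a sum of only two real squares. Near a nondegenerate maximum of value $1$, the function $1-f$ behaves like a sum of $d$ independent squares. Bernstein's inequality makes this mismatch quantitative.

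**Theorem 11.** *Let $d\ge3$ and $f_*(x)=\frac1d\sum_{i=1}^d\cos x_i$. Every QNN with $L\ge1$ layers satisfies*
$$\|f_U-f_*\|_\infty\ge\frac1{100\,d\,L^2}.$$

Thus, for $d\ge3$, the range condition cannot be removed from Theorem 9, or from Theorem 7(b) when $s\ge2d$. By contrast, a native circuit whose size depends only on $d$ computes $f_*$ exactly. It prepares $e^{-ix_iY/2}|0\rangle$ on qubit $i$, and then uses a control register in uniform superposition to swap one of these qubits into the measured position.

## 5 Conclusion and outlook

We have determined the order of approximation of single-qubit native QNNs on multivariate Hölder and analytic classes. On these classes one qubit is, up to constants, as efficient in gate count as any number of qubits. A separation appears for targets that reach an eigenvalue of the observable.

Our results concern the existence of parameters at fixed dimension. The constants grow with $d$, and we make no claim that training finds these circuits. Two questions remain open: whether the range condition in Theorem 7(b) can be dropped for small $s$, and whether the exponent $2$ in Theorem 11 is optimal.

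## Appendix A Detailed proofs

We use the Fejér kernel
$$K_n(y)=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)e^{iky}=\frac{\sin^2(ny/2)}{n\sin^2(y/2)}.$$
For a positive multiple $M$ of $4$, we also use the de la Vallée Poussin kernel $\varphi=(2K_{M/2}-K_{M/4})/M$. The Fourier coefficients of $M\varphi$ equal $1$ for $|k|\le M/4$ and vanish for $|k|\ge M/2$. Hence every univariate $g$ of degree at most $M/4$ satisfies
$$g(y)=\sum_{t\in\Gamma_M}g(t)\,\varphi(y-t).\tag{S1}$$
The bound $K_n(y)\le\min\{n,\pi^2/(n|y|^2)\}$ gives $|\varphi(y)|=O((1+M|y|)^{-2})$. Summing over the grid, we obtain an absolute constant $C_0\ge1$ such that, for all $y$,
$$\sum_{t\in\Gamma_M}|\varphi(y-t)|\le C_0,\qquad\sum_{t\in\Gamma_M}|\varphi(y-t)|\,|y-t|\le C_0\frac{\log M}M.\tag{S2}$$

### A.1 Proof of Lemma 1

(a) Let $T_r$ be the Taylor polynomial of $e^{iF}$ of degree $r$ at $0$. By Cauchy's estimate on $|z|=3/2$, its error on $[-1,1]$ is at most $\tau=2e^A(2/3)^r$. The trigonometric polynomial $P=T_r(p)/(1+\tau)$ has degree at most $rn$ and satisfies $|P|\le1$ and $|P-e^{iF(p)}|\le2\tau$.

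Let $U$ be the QNN that (F4) provides for $P$. The norm of a difference of two $SU(2)$ matrices is the length of its first column, so
$$\|U-e^{iF(p)Z}\|^2=|P-e^{iF(p)}|^2+|Q|^2=2-2\,\mathrm{Re}\big(Pe^{-iF(p)}\big)\le4\tau.$$
Choose $r=O(\log(1/\eta))$ with $4\tau\le\eta^2$.

(b) Put $P(y)=\sum_{t\in\Gamma_n}e^{i\theta(t)}K_n(y-t)/n$. The weights $K_n(y-t)/n$ are nonnegative and sum to $1$, so $|P|\le1$. At a grid point only its own weight is nonzero. Thus $P(t)=e^{i\theta(t)}$, which forces $Q(t)=0$ in (F4). ∎

### A.2 Proof of Lemma 2

Put $\theta_i=\arccos(p_i(x_i)/2)$. Then
$$\prod_{i=1}^dp_i(x_i)=\prod_{i=1}^d2\cos\theta_i=\sum_{\sigma\in\{\pm1\}^d}\cos(\sigma\cdot\theta).$$
Let $\eta'=\eta/2^{d+1}$. Lemma 1(a) with $F(z)=az$ gives a univariate QNN $W(y)$ with $\ell=O(\log(1/\eta))$ layers that is $\eta'$-close to $e^{ia\cos(y)Z}$. Lemma 1(a) with $F(z)=-\frac12\arccos(z/2)$, together with (F1), gives QNNs with $O(n\log(1/\eta))$ layers that are $\eta'/(d\ell)$-close to $R_Z(\pm\theta_i)$.

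For each $\sigma$, replace every encoding gate of $W$ by the product of the circuits for $R_Z(\sigma_i\theta_i)$, $i=1,\dots,d$. By (F2), the result is $2\eta'$-close to $e^{ia\cos(\sigma\cdot\theta)Z}$. It has $O(n\log^2(1/\eta))$ layers. The product over the $2^d$ choices of $\sigma$ is the required QNN. ∎

### A.3 Proof of Proposition 3

Applying (S1) in the first $d-1$ variables gives
$$g(x)=\sum_{t\in\Gamma_M^{d-1}}\varphi(x_1-t_1)\cdots\varphi(x_{d-1}-t_{d-1})\,g(t,x_d).$$
Each summand is a product of univariate polynomials of degree at most $M$, each bounded by $C_0$ or by $A$. Normalize the factors, apply Lemma 2 to each summand with accuracy $\eta/M^{d-1}$, and multiply the $M^{d-1}$ circuits. ∎

### A.4 Proof of Lemma 4

Index the columns by the subsets $y\subseteq\{1,\dots,\nu\}$. Index the rows by the pairs $(a,l)$, where $a\subseteq\{1,\dots,\nu\}$ is nonempty and $l$ is an integer with $0\le ql\le|a|-1$. The number of rows is
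$$K=\sum_a\lceil|a|/q\rceil\ge\nu2^{\nu-1}/q.$$
The set $a$ has $2^{|a|-1}$ subsets of even size. Choose a family $E_{a,l}$ of exactly $2^{ql}$ of them, and let $S_{(a,l),y}=1$ precisely when $y\cap a\in E_{a,l}$.

For nonempty $b$, define $v_b\in\mathbb R^m$ by $v_b(y)=2^{|b|-\nu}(-1)^{|y\cap b|}$.

- If $b\not\subseteq a$, toggling in $y$ a fixed element of $b\setminus a$ preserves $S_{(a,l),y}$ and reverses the sign of $v_b(y)$. Hence $(Sv_b)_{(a,l)}=0$.
- If $b=a$, there are $2^{ql}2^{\nu-|a|}$ contributing columns, all with positive sign. Hence $(Sv_a)_{(a,l)}=2^{ql}$.

For $p=\sum_bw_bv_b$ we therefore have
$$(Sp)_{(a,l)}=2^{ql}w_a+c_{a,l},$$
where $c_{a,l}$ depends only on the $w_b$ with $b\subsetneq a$.

Choose the $w_a$ in order of increasing $|a|$, so that the $c_{a,l}$ are known when $w_a$ is chosen. For $l=0,1,\dots$ in turn, pick $z_l\in[-\pi,\pi]$ such that
$$\sum_{j\le l}2^{q(l-j)}z_j\equiv\theta_{(a,l)}-c_{a,l}\pmod{2\pi},$$
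and put $w_a=\sum_j2^{-qj}z_j$. Modulo $2\pi$, the error in row $(a,l)$ is $\sum_{j>l}2^{q(l-j)}z_j$. Its modulus is at most $\pi/(2^q-1)\le2\pi\,2^{-q}$. ∎

### A.5 Proof of Lemma 5

Form a block-diagonal matrix from $\lceil m^3/K\rceil$ copies of the matrix in Lemma 4, and delete rows until $m^3$ remain. Call the result $S'$ and index its rows by $\Gamma_{m^3}$. Each row has at most $m$ ones. Since $\nu\le m^2$, the number of columns satisfies
$$J\le2qm^3/\nu+m\le3qm^3/\nu\le3m^3.$$
For each $t_2\in\Gamma_{m^6}$, Lemma 4 applied to each block gives $p(t_2)\in\mathbb R^J$ such that $S'p(t_2)$ agrees with $\theta(\cdot,t_2)$ modulo $2\pi$, up to $2\pi\,2^{-q}$ in each entry.

By Lemma 1(b) and (F1), there are QNNs $A_j(x_2)$ with $2m^6$ layers and $B_j(x_1)$ with $2m^3$ layers such that, on the grids,
$$A_j(t_2)=e^{ip_j(t_2)Z/2},\qquad B_j(t_1)=e^{i\pi S'_{t_1,j}X/2}\in\{I,iX\}.$$
Define
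$$T(x)=\prod_{j=1}^JA_j(x_2)\,B_j(x_1)\,A_j(x_2)^\dagger\,B_j(x_1)^\dagger .$$
This QNN has at most $8Jm^6\le24qm^9/\nu$ layers. We move from $x$ to $t$ one coordinate at a time.

First, $T$ uploads $x_1$ exactly $4Jm^3\le12m^6$ times. By (F2) and $m\ge2$,
$$\|T(x_1,x_2)-T(t_1,x_2)\|\le3m^7|x_1-t_1|.$$

Second, at $x_1=t_1$ every factor with $S'_{t_1,j}=0$ equals $I$ for all $x_2$. At most $m$ factors remain, and each uploads $x_2$ exactly $4m^6$ times. Hence
$$\|T(t_1,x_2)-T(t_1,t_2)\|\le2m^7|x_2-t_2|.$$

Finally, at $x=t$ each remaining factor equals $e^{ip_jZ/2}Xe^{-ip_jZ/2}X=e^{ip_jZ}$, where $p_j=p_j(t_2)$. Thus $T(t)=e^{i(S'p(t_2))_{t_1}Z}$, which is within $2\pi\,2^{-q}$ of $e^{i\theta(t)Z}$. The three estimates add up to the claim. ∎

### A.6 Proof of Proposition 6

Let $m=2^\nu$, so that $M=m^8$. The set $\Lambda=\Gamma_{m^3}\times\Gamma_{m^6}\times\{0\}^{d-2}$ is a subgroup of $\Gamma_M^d$. Let $\mathcal R$ be a set of coset representatives, so that $|\mathcal R|=M^d/m^9$. Put
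$$\Phi(x)=\prod_{i=1}^d\varphi(x_i),\qquad\kappa_r(x)=\sum_{t\in r+\Lambda}\Phi(x-t)\quad(r\in\mathcal R).$$
By (S2), $\sum_r|\kappa_r(x)|\le C_0^d$ for every $x$.

**The circuit.** Each coset is a product set, so $\kappa_r$ is a product of $d$ univariate polynomials of degree at most $M$, each bounded by $C_0$. Lemma 2 gives a QNN $E_r$ with $O(M\nu^2)$ layers that is $M^{-\beta-d}$-close to $e^{i\delta\kappa_rX/2}$.

Put $\theta(t)=\frac12\arccos(g(t)/\delta)$. Lemma 5, translated by $r$, gives a QNN $T_r$ such that, for all $t\in r+\Lambda$ and $x\in\mathbb T^d$,
$$\|T_r(x)-e^{i\theta(t)Z}\|\le e(x,t):=2\pi\,2^{-q}+3m^7|x-t|_1.\tag{S3}$$
Define
$$U_r=(T_rE_rT_r^\dagger)\,X\,(T_rE_rT_r^\dagger)\,X,\qquad U=\prod_{r\in\mathcal R}U_r .$$
Since $M\nu^2=O(m^9/\nu)$, each $U_r$ has $O(qm^9/\nu)$ layers. Hence $U$ has $O(qM^d/\nu)$ layers.

**Reduction to one axis.** The matrix $H_r=T_rXT_r^\dagger$ is Hermitian, traceless and of norm $1$. With $u_r=\frac12\mathrm{Tr}(XH_r)$, we have $H_r+XH_rX=2u_rX$. By (F2), $U_r$ is $2M^{-\beta-d}$-close to
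$$e^{i\delta\kappa_rH_r/2}\,e^{i\delta\kappa_rXH_rX/2}.$$
For anti-Hermitian matrices, the first-order Trotter bound states that
$$\|e^{D}e^{D'}-e^{D+D'}\|\le\tfrac12\|[D,D']\|\le\|D\|\,\|D'\|.$$
So at each $x$ the product above is within $\delta^2\kappa_r(x)^2/4$ of $e^{i\delta\kappa_ru_rX}$. These rotations commute. Setting $\tilde g=\delta\sum_r\kappa_ru_r$, we obtain
$$\|U(x)-e^{i\tilde g(x)X}\|\le2M^{-\beta}+C_0^{2d}\delta^2/4.\tag{S4}$$

**The angle.** We have $\frac12\mathrm{Tr}(Xe^{i\theta Z}Xe^{-i\theta Z})=\cos2\theta$. Therefore (S3) gives $|\delta u_r(x)-g(t)|\le2\delta\,e(x,t)$ for all $t\in r+\Lambda$ and all $x$. Applying (S1) in every variable and then (S2),
$$
\begin{aligned}
|\tilde g(x)-g(x)|&=\Big|\sum_{r\in\mathcal R}\sum_{t\in r+\Lambda}\Phi(x-t)\big(\delta u_r(x)-g(t)\big)\Big|\\
&\le2\delta\sum_{t\in\Gamma_M^d}|\Phi(x-t)|\,e(x,t)\\
&\le2\delta C_0^d\Big(2\pi\,2^{-q}+3dm^7\,\frac{8\nu}{m^8}\Big).
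\end{aligned}
$$
Together with (S4), this gives the stated error for $e^{igX}$. A constant conjugation changes the axis to $Z$. ∎

### A.7 Proof of Theorem 7

(a) Put $M_\nu=2^{8\nu}$. By the multivariate Jackson theorem [17], there are real trigonometric polynomials $h_\nu$ of degree at most $M_\nu/4$ with $\|h-h_\nu\|_\infty=O(M_\nu^{-s})$. The differences $g_\nu=h_\nu-h_{\nu-1}$ then satisfy $|g_\nu|\le\delta_\nu:=C_1M_\nu^{-s}$ for a constant $C_1$.

Let $k$ be a large integer and $k_0=k-\lceil\log k\rceil$. We implement each term of
$$h_k=h_{k_0}+\sum_{\nu=k_0+1}^kg_\nu$$
as a rotation about $Z$ and multiply the circuits.

For $h_{k_0}$, which is bounded by a constant, use Proposition 3 with $\eta=M_k^{-s}$. Since $M_{k_0}\le M_k/k^8$, this takes $O(M_k^dk^{2-8d})=O(M_k^d/k)$ layers.

For $g_\nu$, write $j=k-\nu$, so that $0\le j<\log k$. Use Proposition 6 with
$$q=1+\lceil(8s+1)j\rceil,\qquad\delta=\delta_\nu,\qquad\beta=2s.$$
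For large $k$ we have $\nu\ge k/2$, $q\le\nu$ and $\delta_\nu\le1$, so the proposition applies. The total number of layers for these terms is
$$O\Big(\frac{M_k^d}k\sum_{j\ge0}(1+j)\,2^{-8dj}\Big)=O\big(M_k^d/k\big).$$
To bound the errors, note that $\delta_\nu=C_12^{8sj}M_k^{-s}\le C_1k^{8s}M_k^{-s}$. Hence
$$\delta_\nu2^{-q}\le C_12^{-j}M_k^{-s},\qquad \delta_\nu\nu2^{-\nu}\le C_1k^{8s+1}2^{-k/2}M_k^{-s},\qquad \delta_\nu^2+M_\nu^{-2s}=O\big(k^{16s}M_k^{-2s}\big).$$
Summed over $j$, the first terms contribute $O(M_k^{-s})$ and the others contribute $o(M_k^{-s})$.

Adding the error $\|h-h_k\|_\infty$, we have a QNN with $O(M_k^d/k)$ layers that is $C_2M_k^{-s}$-close to $e^{ihZ}$, for a constant $C_2$. Take the least admissible $k$ with $C_2M_k^{-s}\le\varepsilon$. Then $M_k=\Theta(\varepsilon^{-1/s})$ and $k=\Theta(\log(1/\varepsilon))$, which proves (a).

(b) The function $\arccos$ is smooth on $[-1+\gamma,1-\gamma]$. So $h=\frac12\arccos f$ has $C^s$ norm bounded uniformly over $f\in\mathcal F^s$. Apply (a) with accuracy $\varepsilon/2$, change the axis to $X$, and use (F3). ∎

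### A.8 Proof of Lemma 8

The norm $\|\cdot\|_\rho$ is submultiplicative, is invariant under adjoints, and dominates the uniform norm. Write $H=i(h_XX+h_YY+h_ZZ)$. The three coefficient functions are real, and each has $\|\cdot\|_\rho$-norm at most $\|H\|_\rho$.

For $h=h_X$ and $|k|_\infty\le N$, define the Hermitian matrix
$$A_k(x)=\begin{pmatrix}0&\hat h(k)e^{ik\cdot x}\\\overline{\hat h(k)}\,e^{-ik\cdot x}&0\end{pmatrix}=R_Z(-k\cdot x)\,A_k(0)\,R_Z(k\cdot x).$$
Then $\sum_kA_k=hX$ and $\sum_k\|A_k\|_\rho\le2\|H\|_\rho$.

List the $n=(2N+1)^d$ frequencies as $k_1,\dots,k_n$, with consecutive ones adjacent in $\mathbb Z^d$. With $V_j=e^{iA_{k_j}(0)}\in SU(2)$,
$$\prod_{j=1}^ne^{iA_{k_j}(x)}=R_Z(-k_1\cdot x)\,V_1\,R_Z((k_1-k_2)\cdot x)\,V_2\cdots V_n\,R_Z(k_n\cdot x).$$
Each interior encoding factor is $R_Z(\pm x_i)$ for some $i$. So this product is a QNN with at most $n-1+2dN$ layers.

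Treat $h_YY$ and $h_ZZ$ in the same way after a constant conjugation, and let $W$ be the product of the three QNNs. Then $W$ is a product of exponentials whose exponents sum to $H$ and have total norm $a\le6\|H\|_\rho\le1$. Expanding the product gives $\|W\|_\rho\le e^a$ and $\|W-I-H\|_\rho\le e^a-1-a\le a^2$. ∎

### A.9 Proof of Theorem 9

Let $h=\frac12\arccos f=\frac\pi4-\frac12\arcsin f$. For $f\in\mathcal A^\rho$, the power series of $\arcsin$ gives $\|h\|_\rho\le\pi/3$. For real-analytic $f$ with range in $(-1,1)$, the function $h$ is real-analytic, so $\|h\|_\rho<\infty$ for some $\rho>0$.

Choose a constant integer $r$ such that $R_0=e^{ihX/r}$ satisfies $\|R_0-I\|_\rho\le1/200$. For an integer $k\ge1$, put
$$\delta_j=\frac{2^{-2^j}}{100},\qquad\tau_j=\frac\rho3\,2^{(j-k)/2},\qquad\rho_0=\rho,\qquad\rho_{j+1}=\rho_j-\tau_j.$$
Then $\delta_0=1/200$ and $\delta_{j+1}=100\delta_j^2$. Also $\rho_k>0$, because $\sum_{i\ge1}2^{-i/2}<3$.

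Suppose that $j<k$ and that $R_j$ is $SU(2)$-valued with $\|R_j-I\|_{\rho_j}\le\delta_j$. The function $H=(R_j-R_j^\dagger)/2$ is traceless and anti-Hermitian, and $\|H\|_{\rho_j}\le\delta_j$. By unitarity,
$$R_j-I-H=-\tfrac12(R_j-I)^\dagger(R_j-I),$$
which has $\|\cdot\|_{\rho_j}$-norm at most $\delta_j^2/2$. Let $H'$ be the Fourier truncation of $H$ at degree $N_j=\lceil\ln(1/\delta_j)/\tau_j\rceil$. Then
$$\|H-H'\|_{\rho_{j+1}}\le e^{-\tau_jN_j}\delta_j\le\delta_j^2 .$$
Let $W_j$ be the QNN that Lemma 8 provides for $H'$, and put $R_{j+1}=R_jW_j^\dagger$. Then
$$\|R_{j+1}-I\|_{\rho_{j+1}}\le\|R_j-W_j\|_{\rho_{j+1}}\|W_j\|_{\rho_{j+1}}\le\big(\tfrac12+1+36\big)\delta_j^2\,e^{6\delta_j}\le\delta_{j+1}.$$

By induction, $R_0=R_kW_{k-1}\cdots W_0$, so the QNN $W_{k-1}\cdots W_0$ is $\delta_k$-close to $R_0$. Since $N_j=O(2^{(k+j)/2})$, it has $\sum_{j<k}O(N_j^d)=O(2^{kd})$ layers. Its $r$-th power is $r\delta_k$-close to $e^{ihX}$. The least $k$ with $2r\delta_k\le\varepsilon$ satisfies $2^k=O(\log(1/\varepsilon))$, and (F3) completes the proof. ∎

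## Appendix B Proofs of the limitations

### B.1 Proof of Theorem 10

**Covering the circuits.** After relabeling, a circuit of size $G\ge1$ involves at most $2G+1$ qubits, including the measured one. Pad it with identities and regard all constant gates as two-qubit gates. There are at most $((d+1)(2G+1)^2)^G$ layouts.

A volume bound in $\mathbb R^{32}$ gives an $\varepsilon/(2G)$-net of $U(4)$ in operator norm with at most $(1+4G/\varepsilon)^{32}$ elements. Rounding every constant gate to this net changes the output by at most $\varepsilon$. So all outputs lie within $\varepsilon$ of a set of $2^{O(G\log(G/\varepsilon))}$ functions.

Suppose the target class contains $\mathcal N$ functions at pairwise $L^1$ distance at least $5\varepsilon$. Each is within $2\varepsilon$ of a member of this set, and no two share a member. Hence
$$\log\mathcal N=O\big(G\log(G/\varepsilon)\big).\tag{S5}$$

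**Hölder class.** Fix a nonzero smooth function $\psi\ge0$ supported in $(0,1)^d$. For $\sigma\in\{0,1\}^{\Gamma_N^d}$, put
$$f_\sigma(x)=cN^{-s}\sum_{t\in\Gamma_N^d}\sigma_t\,\psi(N(x-t)).$$
The summands have supports at mutual distance at least $1/N$. For a small constant $c$ independent of $N$, all $f_\sigma$ lie in $\mathcal F^s$.

By the Varshamov–Gilbert bound, for $N^d\ge8$ there are at least $2^{N^d/8}$ patterns $\sigma$ at pairwise Hamming distance at least $N^d/8$. The corresponding functions are $c'N^{-s}$-separated in $L^1$, for a constant $c'>0$. Taking $N=\lfloor(c'/(5\varepsilon))^{1/s}\rfloor$ gives $\log\mathcal N=\Omega(\varepsilon^{-d/s})$.

**Analytic class.** Let $N=\lfloor\ln(1/\varepsilon)/(2\rho)\rfloor$. Consider the functions $\sum_{k\in\{1,\dots,N\}^d}a_k\cos(k\cdot x)$, where each $a_k$ is a multiple of $10\varepsilon$ in $[0,\frac12N^{-d}e^{-\rho N}]$. They all lie in $\mathcal A^\rho$. They are $5\varepsilon$-separated in $L^1$, because a Fourier coefficient is bounded by the $L^1$ norm. Since $e^{-\rho N}\ge\sqrt\varepsilon$, each $a_k$ takes at least $\varepsilon^{-1/3}$ values for small $\varepsilon$. Hence $\log\mathcal N=\Omega(\log^{d+1}(1/\varepsilon))$.

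In both cases we may assume $G\le\varepsilon^{-O(1)}$, since otherwise the claim already holds. Then (S5) gives $G=\Omega(\log\mathcal N/\log(1/\varepsilon))$, as required. ∎

### B.2 Proof of Theorem 11

Let $\varepsilon=\|f_U-f_*\|_\infty$ and $Q(x)=\langle1|U(x)|0\rangle$ for $x\in\mathbb R^d$. Since $f_U=1-2|Q|^2$,
$$\Big|\,|Q(x)|^2-\frac1d\sum_{i=1}^d\sin^2\frac{x_i}2\,\Big|\le\frac\varepsilon2 .$$
The derivative of $Q$ at $0$ is a real-linear map from $\mathbb R^d$ to $\mathbb C$. As $d\ge3$, its kernel contains a Euclidean unit vector $v$. For real $t$, define
$$u(t)=2\sqrt d\,L\,Q(tv/L),\qquad b(t)=2L\Big(\sum_{i=1}^d\sin^2\frac{tv_i}{2L}\Big)^{1/2},\qquad\eta=\sqrt{2dL^2\varepsilon}.$$
Then $u'(0)=0$ and $\big||u|^2-b^2\big|\le\eta^2$, so $\big||u|-b\big|\le\eta$. We have $b(t)\le|t|$. We also have $b(1)\ge0.95$, because $|\sin z|\ge0.95|z|$ for $|z|\le\frac12$.

Every frequency $\omega$ of $Q$ satisfies $\sum_i|\omega_i|\le L/2$. So $u$ is a finite sum of exponentials with frequencies in $[-\frac12,\frac12]$. Consequently
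$$w(t)=\frac{u(t)-u(0)}t$$
extends to an entire function of exponential type at most $\frac12$ that is bounded on $\mathbb R$, with $w(0)=0$. Let $W=\sup_{\mathbb R}|w|$. Bernstein's inequality for such functions [22] states that $\sup_{\mathbb R}|w'|\le W/2$. Hence $|w(t)|\le W/2$ for $|t|\le1$.

For $|t|\ge1$, we have $|w(t)|\le(|t|+2\eta)/|t|\le1+2\eta$. Thus $W\le\max\{W/2,\,1+2\eta\}$, which gives $W\le1+2\eta$. It follows that
$$0.95-\eta\le|u(1)|\le|u(0)|+|w(1)|\le\tfrac12+2\eta .$$
Therefore $\eta\ge0.15$, and
$$\varepsilon=\frac{\eta^2}{2dL^2}\ge\frac1{100\,d\,L^2}.\qquad∎$$
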